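\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}

\begin{document}

\title{A Stable Brunn-Minkowski Inequality for the Symmetric Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dimension-free stability theorem for the Brunn-Minkowski
inequality on the symmetric group with the transposition metric. Suppose the
midpoint set of $A$ and $B$ has cardinality $e^\delta\sqrt{|A||B|}$. Then there
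is a single coset of a Young subgroup such that the uniform measures on $A$ and
on $B$ can each be moved, by $O(\delta)$ transpositions on average, to a measure
on this coset whose entropy is within $O(\delta)$ of the maximum. The constants
are absolute, there is no restriction on $\delta$, and the linear dependence on
$\delta$ is optimal. The theorem identifies the cases of equality and gives a
curvature term independent of $n$ for all normalized weighted Hamming metrics.
Equal weights yield the optimally curved inequality conjectured by
Neeranartvong, Novak and Sothanaphan.
\end{abstract}

\maketitle

\section{Introduction}

Let $A,B\subset\mathbb{R}^n$ be compact sets of positive volume, and let $M$ be
their set of midpoints. The Brunn-Minkowski inequality says that the
\emph{deficit}
\begin{equation}\label{eqn:Deficit}
\delta=\log|M|-\frac12\log|A|-\frac12\log|B|
\end{equation}
is nonnegative. This statement has two well-known refinements. The first is
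\emph{curvature}: on a Riemannian manifold with Ricci curvature at least $K>0$,
\begin{equation}\label{eqn:Curved}
\delta\geq\frac K8\,\dd(A,B)^2,
\end{equation}
where $\dd(A,B)$ is the least distance from a point of $A$ to a point of $B$;
see \cite{OV}. The second is \emph{stability}: if $\delta$ is small, then
translates of $A$ and $B$ are close to a common convex set. The sharp Euclidean
theorem is due to Figalli, van Hintum and Tiba \cite{FHT}.

In a graph, call $x$ a midpoint of $a$ and $b$ if
$\dd(a,x)+\dd(x,b)=\dd(a,b)$ and $|\dd(a,x)-\dd(x,b)|\leq1$. Let $M$ consist of
all midpoints of all pairs in $A\times B$, and define $\delta$ by
\eqref{eqn:Deficit} using cardinalities. Ollivier and Villani \cite{OV} proved
\eqref{eqn:Curved} for the hypercube $\mathbb{Z}_2^N$, with $K=\frac1{2N}$. The
hypercube sits isometrically inside the Cayley graph of the symmetric group
$S(n)$ generated by all transpositions, provided $n\geq2N$. For this larger
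graph, Neeranartvong, Novak and Sothanaphan obtained the following result
\cite[Theorem 1.2]{NNS}.

\begin{thm}\label{thm:NNS}
For nonempty $A,B\subseteq S(n)$, inequality \eqref{eqn:Curved} holds with
$K=\frac{4\log2}{(n-1)^2}$.
\end{thm}

\noindent
They conjectured that one may take $K=\frac{c}{n-1}$, and reduced this to a
conjectural concentration inequality.

Whatever the value of $K$, the right side of \eqref{eqn:Curved} vanishes when
$A$ meets $B$, and it says nothing about the shape of either set. In this paper
we replace it with a stability term which does not involve $n$, and from which
curvature follows.

For a partition $\Pi$ of $[n]=\{1,\dots,n\}$, the \emph{Young subgroup} $S_\Pi$
consists of the permutations preserving every block. We call the sets $bS_\Pi$
\emph{Young cosets}. They are geodesically convex. Write $U_X$ for the uniform
probability measure on $X$, $\KL$ for relative entropy, and $W(\mu,\nu)$ for
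the least value of $\E\,\dd(x,y)$ over couplings of $\mu$ and $\nu$. We measure
how far $A$ is from a Young coset $C$ by
\begin{equation*}
D(A|C)=\min_\nu\big\{W(U_A,\nu)+\KL(\nu\|U_C)\big\},
\end{equation*}
where $\nu$ runs over the probability measures on $C$.

\begin{thm}\label{thm:Main}
There is an absolute constant $c>0$ with the following property. For every $n$
and all nonempty $A,B\subseteq S(n)$, there is a Young coset $C$ such that
\begin{equation*}
\log|M|\geq\frac12\log|A|+\frac12\log|B|+c\,\big(D(A|C)+D(B|C)\big).
\end{equation*}
\end{thm}

To extract curvature, take weights $\alpha_i\geq0$ with
$\sum_i\alpha_i^2\leq1$. Put $\dd_\alpha(a,b)=\sum_{i:\,a(i)\neq b(i)}\alpha_i$,
and let $W_\alpha$ be the corresponding transport distance.

\begin{cor}\label{cor:Main}
With $c$ and $C$ as in Theorem \ref{thm:Main}, the following hold.
\begin{enumerate}
\item For every choice of weights,
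\begin{equation*}
\delta\geq\frac{c}{14}\big(W_\alpha(U_A,U_C)+W_\alpha(U_C,U_B)\big)^2
\geq\frac c{14}\,\dd_\alpha(A,B)^2.
\end{equation*}
\item In the transposition metric,
\begin{equation*}
\delta\geq\frac{c}{14n}\big(W(U_A,U_C)+W(U_C,U_B)\big)^2
\geq\frac c{14n}\,\dd(A,B)^2.
\end{equation*}
\item We have $|A\triangle C|\leq\frac3c\,\delta\,|A\cup C|$, and likewise for
$B$. Moreover, $\delta=0$ if and only if $A$ and $B$ are the same Young coset.
\end{enumerate}
\end{cor}

Part (2) contains the conjecture of \cite{NNS} on the order of $K$. Part (1)
can be much stronger: if every $a\in A$ differs from every $b\in B$ at the same
$k$ positions, it gives a gain of order $k$ rather than $k^2/n$. We show in
Section \ref{sec:Optimal} that the linear rate in Theorem \ref{thm:Main} is
optimal, and that both terms in the definition of $D$ are needed. We do not
determine the best constant $c$, and we neither use nor prove the
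concentration conjecture of \cite{NNS}.

Other notions of curvature have been studied on $S(n)$. The entropic Ricci
curvature of the random transposition walk was bounded below in \cite{EMT}, and
a recent preprint \cite{Ent} finds its order to be $(n\log n)^{-1}$. That
notion uses a different geometry on the space of measures. Closer to
\eqref{eqn:Curved} are Samson's displacement convexity results for the
hypercube and its slices \cite{Sam2}. Dimension-free concentration on $S(n)$ is
due to Talagrand \cite{Tal}, and transport versions are given in \cite{Sam1}.
The convex subsets of the hypercube are described in \cite{Yan}. We know of no
earlier stability theorem for the inequalities of \cite{OV} or \cite{NNS}.

The proof reveals random elements of $A$ and $B$ one position at a time.
Section \ref{sec:Calculus} shows that the two conditional laws at a typical
step nearly coincide and are nearly uniform on some set. Section
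\ref{sec:Young} shows that these sets come from a Young coset. We borrow the
encoding of pairs by crossovers from \cite{OV,NNS}, sequential coupling from
Marton \cite{Mar}, and random orders of exposure from Radhakrishnan \cite{Rad}.
Gaining entropy by favouring rare values is in the spirit of Gilmer's work on
union-closed families \cite{Gil}.

\section{Symmetric Group Basics}

We view a permutation as a bijection from \emph{positions} to \emph{values},
and compose from right to left. The distance $\dd(a,b)$ is $n$ minus the number
of cycles of $b^{-1}a$. It is invariant under left and right multiplication.
Along a geodesic from $g$ to the identity $e$, every step splits a cycle. This
is why Young cosets are convex.

\subsection{Monotone factorization}
For $g\in S(n)$ and $R\subseteq[n]$, let $g_R(j)$, for $j\in R$, be the first of
$g(j),g^2(j),\dots$ to lie in $R$. We let $g_R$ fix the points outside $R$.

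An \emph{order} is an enumeration $i_1,\dots,i_n$ of $[n]$. Given an order, put
\begin{equation*}
R_k=\{i_1,\dots,i_k\},\qquad \xi_k=g_{R_k}(i_k),\qquad t_k=(i_k\ \xi_k),
\end{equation*}
with $t_k=e$ if $\xi_k=i_k$. We call $\xi_1,\dots,\xi_n$ the \emph{coordinates}
of $g$. Positions will always be revealed in the sequence $i_n,\dots,i_1$. The
following factorization is classical \cite{Juc}.

\begin{lem}\label{lem:Coordinates}
The coordinates define a bijection $S(n)\to R_1\times\dots\times R_n$, and:
\begin{enumerate}
\item $g=t_n\cdots t_1$, and $\dd(e,g)$ is the number of nontrivial factors;
\item $g\in S_\Pi$ if and only if each $\xi_k$ lies in the block of $i_k$;
\item changing $\xi_k$ moves $g$ by distance at most two, and alters its values
at no more than three positions, all in $R_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Erasing $i_k$ from its cycle gives $g_{R_k}=t_kg_{R_{k-1}}$, and creates a new
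cycle exactly when $t_k\neq e$. This proves (1). The coordinate map is therefore
injective, and hence bijective by counting. Part (2) is immediate. Replacing
$t_k$ by $t_k'$ multiplies $g$ on the right by a conjugate of $t_kt_k'$ under a
permutation of $R_{k-1}$, which proves (3).
\end{proof}

For $a,b\in S(n)$ and $R\subseteq[n]$, define the \emph{transport}
$\tau_{ba}:a(R)\to b(R)$ by
\begin{equation*}
\tau_{ba}(a(j))=b\big((b^{-1}a)_R(j)\big).
\end{equation*}
It is a bijection with inverse $\tau_{ab}$. To compute $\tau_{ba}(v)$, replace
$v$ by $a(b^{-1}(v))$ for as long as $b^{-1}(v)\notin R$. Thus $\tau_{ba}$
depends only on the restrictions of $a$ and $b$ to $R^c$, and it fixes every
value in $a(R)\cap b(R)$.

\subsection{Flat measures}
The notation $X\lesssim Y$ means that $X$ is at most an absolute constant times
$Y$. We write $H$ for entropy and $\TV$ for total variation distance. For
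nonnegative vectors, put $h(f,g)^2=\sum_v(\sqrt{f(v)}-\sqrt{g(v)})^2$. The
Hellinger distance $h$ is a metric, and $h^2$ is jointly convex. For probability
vectors, $h^2\leq\KL$ and $h^2\leq2\TV$. We will often use the inequality
\begin{equation}\label{eqn:Domination}
f\leq2g+2(\sqrt f-\sqrt g)^2,
\end{equation}
and the fact that $f(Y)\leq h(f,g)^2$ whenever $g(Y)=0$.

For a probability vector $q$, set
\begin{equation*}
F(q)=\min_{S\neq\emptyset}h(q,U_S)^2.
\end{equation*}
Fix a minimizer for each $q$, and call it the \emph{flat set} of $q$. It is
contained in the support of $q$. For a nonnegative vector $f$, set
\begin{align*}
\Phi(f)&=\sum_{v,w}\min\{f(v),f(w)\}\big(\sqrt{f(v)}-\sqrt{f(w)}\big)^2,\\
\Psi(f)&=\sum_{v,w}f(v)f(w)\min\Big\{1,\log^2\frac{f(w)}{f(v)}\Big\},
\end{align*}
where both sums run over the support of $f$.

\begin{lem}\label{lem:Flat}
We have $\Phi(f)\leq\Psi(f)$ and $F(q)\lesssim h(q,f)^2+\Phi(f)$.
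\end{lem}

\begin{proof}
Put $\rho(v,w)=1-\exp(-\frac12|\log(f(w)/f(v))|)$. Then
$\Phi(f)=\sum f(v)f(w)\rho(v,w)^2$, which gives the first claim.

If $\sum f\leq\frac12$, then $h(q,f)\geq1-2^{-1/2}$ and the second claim is
trivial. Otherwise, choose $v$ in the support with
$\sum_wf(w)\rho(v,w)^2\leq2\Phi(f)$, and let $S=\{w:f(w)\geq f(v)/4\}$. For each
$w$ in the support,
\begin{equation*}
\big(\sqrt{f(w)}-\sqrt{f(v)}\,\one_S(w)\big)^2\leq4f(w)\rho(v,w)^2.
\end{equation*}
So $\sqrt q$ is within Euclidean distance $h(q,f)+\sqrt{8\Phi(f)}$ of a positive
multiple of $\sqrt{U_S}$. Since $\sqrt q$ and $\sqrt{U_S}$ are unit vectors,
$h(q,U_S)$ is at most twice this quantity.
\end{proof}

\section{Midpoint Calculus}\label{sec:Calculus}

Fix nonempty $A,B\subseteq S(n)$, with deficit $\delta$. When treated as random,
$a$ and $b$ are independent and uniform on $A$ and $B$. For $i\in R$, let
$p_{i,R}$ be the conditional law of $a(i)$ given $a|_{R^c}$, and let $q_{i,R}$
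be the conditional law of $b(i)$ given $b|_{R^c}$. Define
\begin{equation*}
\varepsilon(i,R)=\E\big[h(\tau_{ba}p_{i,R},q_{i,R})^2+F(p_{i,R})+F(q_{i,R})\big].
\end{equation*}
This quantity is symmetric in $A$ and $B$. The section is devoted to the
following estimate.

\begin{thm}\label{thm:Local}
For every order, $\sum_{k=1}^n\varepsilon(i_k,R_k)\lesssim\delta$.
\end{thm}

Fix an order. At \emph{stage} $k$, with the transport taken for $R_k$, write
\begin{equation*}
v_k=\tau_{ba}(a(i_k)),\quad w_k=b(i_k),\quad
p_k=\tau_{ba}p_{i_k,R_k},\quad q_k=q_{i_k,R_k}.
\end{equation*}
Given the restrictions of $a$ and $b$ to $R_k^c$, the pair $(v_k,w_k)$ has law
$p_k\otimes q_k$. By the chain rule,
\begin{equation}\label{eqn:Chain}
\sum_k\E H(p_k)=\log|A|,\qquad\sum_k\E H(q_k)=\log|B|.
\end{equation}

\subsection{Crossovers}
For any pair $(a,b)\in S(n)^2$, factor $b^{-1}a=t_n\cdots t_1$ as in Lemma
\ref{lem:Coordinates}. Let $J=\{k:t_k\neq e\}$ be the set of \emph{active}
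stages, so that $|J|=\dd(a,b)$. Since $v_k=b(\xi_k)$, stage $k$ is active if and
only if $v_k\neq w_k$. For $S\subseteq J$, let $t_S$ be the product of the $t_k$,
$k\in S$, in decreasing order of $k$, and define the \emph{crossover}
\begin{equation*}
x_S=bt_S.
\end{equation*}
Thus $x_\emptyset=b$ and $x_J=a$. Put $\varphi_S(a,b)=(x_{J\setminus S},x_S)$.
We write $\varphi_k$ for $\varphi_{\{k\}}$, and let $\varphi_k$ fix the pair if
$k\notin J$.

\begin{lem}\label{lem:Cube}
The pair $\varphi_S(a,b)$ has active set $J$, and its crossover indexed by $S'$
is $x_{S\triangle S'}$. Consequently
$\varphi_{S'}\varphi_S=\varphi_{S\triangle S'}$ and
$\dd(x_S,x_{S'})=|S\triangle S'|$.
\end{lem}

\begin{proof}
By induction, it suffices to prove the first assertion for $S=\{k\}$. We have
\begin{equation*}
x_{\{k\}}^{-1}x_{J\setminus\{k\}}
=(t_kt_nt_k)\cdots(t_kt_{k+1}t_k)\,t_k\,t_{k-1}\cdots t_1.
\end{equation*}
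For $l>k$, we have $t_kt_lt_k=(i_l\ t_k(\xi_l))$. So the right side is the
factorization of Lemma \ref{lem:Coordinates}, and it has active set $J$. The new
crossover indexed by $S'$ is
$bt_{S'\cap(k,n]}\,t_k\,t_{S'\cap[1,k]}=x_{S'\triangle\{k\}}$. The distance
formula now follows from Lemma \ref{lem:Coordinates}(1).
\end{proof}

The orbits of these maps partition $S(n)^2$ into \emph{cubes}. A cube $Q$ has an
active set $J(Q)$, dimension $r=|J(Q)|$, and $2^r$ elements. Call $S\subseteq J$
\emph{balanced} if $||S|-r/2|\leq1/2$. In that case, both entries of
$\varphi_S(a,b)$ are midpoints of $a$ and $b$.

A \emph{rule} $S$ selects a subset of $J(Q)$ for every cube $Q$, and so defines
an involution $\varphi_S$ of $S(n)^2$. Write $\cE=A\times B$. A balanced rule
injects $\cE$ into $M\times M$. This recovers the flat inequality $\delta\geq0$
of \cite{NNS}.

\subsection{Duality}
Comparing a balanced rule with its complement shows that a small deficit forces
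$A$ and $B$ to overlap. We use this to control a single flip in a cube of even
dimension, which cannot be composed from balanced crossovers.

\begin{prop}\label{prop:Flip}
Choose $k=k(Q)\in J(Q)$ for every cube of positive even dimension. Then
\begin{equation*}
\PP\big(\dd(a,b)\text{ is positive and even, and }
\varphi_k(a,b)\notin\cE\big)\leq9\delta.
\end{equation*}
\end{prop}

\begin{proof}
Put $\eta=e^{2\delta}-1$, so that $|M\times M|=(1+\eta)|\cE|$. If $S$ and $S'$
are balanced rules, then $\varphi_S\cE$ and $\varphi_{S'}\cE$ are subsets of
$M\times M$ of size $|\cE|$. Hence
\begin{equation}\label{eqn:TwoRules}
\PP\big(\varphi_{S\triangle S'}(a,b)\notin\cE\big)\leq\eta.
\end{equation}
When $S'$ is the complement of $S$, the map $\varphi_{S\triangle S'}$ exchanges
$a$ and $b$. Therefore $\cE_0=(A\cap B)^2$ has at least $(1-\eta)|\cE|$ elements.
As $\cE_0\subseteq M\times M$, we get
\begin{equation}\label{eqn:Excess}
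|(M\times M)\setminus\cE|\leq2\eta|\cE|.
\end{equation}

In each cube of positive even dimension, choose an active stage $l\neq k$. The
set $\{k,l\}$ is the symmetric difference of two balanced sets. By
\eqref{eqn:TwoRules}, after discarding an event of probability at most $2\eta$
we may assume that $(a,b)\in\cE_0$ and $(a',b')=\varphi_{\{k,l\}}(a,b)\in\cE$.
The first entry of $\varphi_k(a,b)$ is then a midpoint of $a'\in A$ and
$a\in B$. The second is a midpoint of $b\in A$ and $b'\in B$. So
$\varphi_k(a,b)\in M\times M$.

Since $\varphi_k$ is injective, \eqref{eqn:Excess} bounds the probability in the
statement by $4\eta$. Finally, $\min\{1,4(e^{2\delta}-1)\}\leq9\delta$.
\end{proof}

Call $(a,b)\in\cE$ \emph{bad} if $\dd(a,b)$ is positive and even, and
$\varphi_k(a,b)\notin\cE$ for more than half of the active $k$. Choosing each
$k(Q)$ uniformly at random in Proposition \ref{prop:Flip} gives
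\begin{equation}\label{eqn:Bad}
\PP\big((a,b)\text{ is bad}\big)\leq18\delta.
\end{equation}

\begin{lem}\label{lem:OffByOne}
If $(a,b)\in\cE$ is not bad, $r=\dd(a,b)$ is even, and $|S|=r/2\pm1$, then
$x_S\in M$.
\end{lem}

\begin{proof}
The larger of $S$ and $J\setminus S$ contains some $k$ with
$\varphi_k(a,b)\in\cE$. Then $S\triangle\{k\}$ is balanced, so $x_S$ is a
midpoint of that pair by Lemma \ref{lem:Cube}.
\end{proof}

\subsection{Encoding}
We now encode $(a,b)$ by a random crossover which favours rare values. If the
laws $p_k$ and $q_k$ are not flat, this produces extra midpoints. Let
\begin{equation*}
G_k=\big\{v:q_k(v)>0,\ \tfrac12\leq p_k(v)/q_k(v)\leq2\big\},\qquad
f_k=\sqrt{p_kq_k}\,\one_{G_k}.
\end{equation*}

\begin{prop}\label{prop:Encoding}
We have $\sum_k\E\Psi(f_k)\lesssim\delta$.
\end{prop}

\begin{proof}
\emph{The crossover.} For $v,w\in G_k$, put
\begin{equation*}
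\lambda_k(v,w)=\log\frac{f_k(w)}{f_k(v)},\qquad
\theta_k=\frac{\lambda_k}{2\max\{1,\lambda_k^2\}}.
\end{equation*}
The function $\theta_k$ is antisymmetric, and
\begin{equation}\label{eqn:Theta}
\theta_k\lambda_k=\tfrac12\min\{1,\lambda_k^2\},\qquad
\theta_k^2\leq\tfrac14\min\{1,\lambda_k^2\}.
\end{equation}

We construct $S\subseteq J$ by going through the stages $k=n,\dots,1$. To
\emph{take side $a$} at an active stage is to put it in $S$, and to \emph{take
side $b$} is to leave it out. First choose a side $\sigma$ by a fair coin toss.
Declare an active stage \emph{special} with probability
\begin{equation*}
\frac{f_k(v_k)f_k(w_k)}{4p_k(v_k)q_k(w_k)}\leq\frac12,
\end{equation*}
and \emph{ordinary} otherwise. Given $(a,b)$, these declarations are independent
of each other and of $\sigma$.

At the ordinary stages, take the two sides alternately, starting with $\sigma$.
The special stages are alternately called \emph{opening} and \emph{closing}. At
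an opening stage, take side $a$ with probability $(1+\theta_k(v_k,w_k))/2$. At a
closing stage, take the side opposite to that of the preceding opening stage.

Let $x=x_S$. Let $z_k=v_k$ if $k\in S$, and $z_k=w_k$ otherwise. Since
$bt_lb^{-1}=(v_l\ w_l)$, we have
\begin{equation*}
x(i_k)=\beta_k(z_k),\qquad\text{where }\beta_k=\prod_{l\in S,\ l>k}(v_l\ w_l)
\end{equation*}
with the factors in decreasing order of $l$.

The \emph{history} at stage $k$ consists of $\sigma$, the restrictions of $a$
and $b$ to $R_k^c$, and all earlier random decisions. It determines $\beta_k$.
Given the history, $(v_k,w_k)$ still has law $p_k\otimes q_k$. Let $\pi_k$ be
the law of $z_k$ given the history, and put
\begin{equation*}
\mathcal{I}=-\sum_k\log\pi_k(z_k).
\end{equation*}
For each $y\in S(n)$, the factor $\one\{x(i_k)=y(i_k)\}/\pi_k(z_k)$ has
conditional expectation at most one. Hence
$\E[e^{\mathcal I}\one\{x=y\}]\leq1$, and
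\begin{equation}\label{eqn:Estimator}
\E\big[e^{\mathcal I}\one\{x\in M\}\big]\leq|M|.
\end{equation}
This is the principle behind Knuth's estimator \cite{Knu}.

\emph{The gain in entropy.} Let $\rho_k$ be $p_k$ or $q_k$ according as the next
ordinary stage is due to take side $a$ or side $b$. For $v\neq w$, the
conditional probability that stage $k$ is special with $(v_k,w_k)=(v,w)$ is
$f_k(v)f_k(w)/4$. This is symmetric in $v$ and $w$, so a side prescribed in
advance for a special stage has no effect on the law of $z_k$. It follows that
$\pi_k=\rho_k$ if the number of earlier special stages is odd. If this number is
even, then
\begin{equation*}
\pi_k=\rho_k+\Delta_k,\qquad
\Delta_k(v)=\frac14f_k(v)\sum_wf_k(w)\theta_k(v,w).
\end{equation*}
On $G_k$ we have $2^{-1/2}\leq\rho_k/f_k\leq2^{1/2}$ and $|\Delta_k|\leq f_k/8$.
Therefore
\begin{equation}\label{eqn:Ratio}
\tfrac12\leq\pi_k/f_k\leq2\quad\text{on }G_k.
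\end{equation}

Bounding relative entropy by the $\chi^2$ divergence gives
\begin{equation*}
H(\rho_k+\Delta_k)\geq H(\rho_k)-\sum_v\Delta_k(v)\log\rho_k(v)
-\sum_v\frac{\Delta_k(v)^2}{\rho_k(v)}.
\end{equation*}
By \eqref{eqn:Theta} and Cauchy-Schwarz, the last sum is at most
$\sqrt2\,\Psi(f_k)/64$. Now average over $\sigma$, keeping $(a,b)$ and the
declarations fixed. Then $\rho_k$ is $p_k$ or $q_k$ with equal probability, and
by antisymmetry the middle term becomes
\begin{equation*}
-\sum_v\Delta_k(v)\log f_k(v)
=\frac18\sum_{v,w}f_k(v)f_k(w)\theta_k(v,w)\lambda_k(v,w)
=\frac{\Psi(f_k)}{16}.
\end{equation*}
So the average of $H(\pi_k)$ exceeds $\frac12(H(p_k)+H(q_k))$ by at least
$\Psi(f_k)/32$ in the even case, and equals it in the odd case.

Given $(a,b)$, the number of earlier special stages is a sum of independent
Bernoulli variables with parameters at most $\frac12$. It is therefore even with
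probability at least $\frac12$. By \eqref{eqn:Chain},
\begin{equation}\label{eqn:Gain}
\E\,\mathcal I=\sum_k\E H(\pi_k)\geq\frac12\log|A|+\frac12\log|B|
+\frac1{64}\sum_k\E\Psi(f_k).
\end{equation}

\emph{Restoring the balance.} The set $S$ is balanced unless the numbers of
ordinary and special stages are both odd. In that case $r$ is even and
$||S|-r/2|\leq1$. By Lemma \ref{lem:OffByOne}, we have $x\in M$ outside the
event $\mathcal B$ that both numbers are odd and $(a,b)$ is bad. This event is
determined by $(a,b)$ and the declarations.

Define a new law $\PP'$ by making one change: on $\mathcal B$, the last special
stage, which is an opening stage, takes the side opposite to $\sigma$. This
makes $S$ balanced, so $x\in M$ almost surely under $\PP'$. Each side had
probability at least $\frac14$ under $\PP$, whence
\begin{equation*}
\KL(\PP'\|\PP)\leq\PP(\mathcal B)\log4.
\end{equation*}

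The change affects only the term of $\mathcal I$ belonging to this last special
stage $k$, since no closing stage follows it. Condition on $(a,b)$ and the
declarations. Under $\PP'$, the mean of $-\log f_k(z_k)$ is
$-\frac12\log(f_k(v_k)f_k(w_k))$, because $\sigma$ is uniform. Under $\PP$, the
mean is larger by $\theta_k\lambda_k/2\leq\frac14$. By \eqref{eqn:Ratio},
\begin{equation*}
\E'\mathcal I\geq\E\,\mathcal I-\big(2\log2+\tfrac14\big)\PP(\mathcal B).
\end{equation*}
Jensen's inequality, \eqref{eqn:Estimator} and \eqref{eqn:Bad} now give
\begin{equation*}
\log|M|\geq\E'\mathcal I-\KL(\PP'\|\PP)
\geq\E\,\mathcal I-4\PP(\mathcal B)\geq\E\,\mathcal I-72\delta.
\end{equation*}
Together with \eqref{eqn:Gain}, this proves the proposition.
\end{proof}

\subsection{Decoding}
If $p_k$ and $q_k$ differ, then a pair of midpoints carries information about
the crossover which produced it. As in \cite{OV}, this information is bounded by
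the deficit.

\begin{prop}\label{prop:Decoding}
We have $\sum_k\E\,h(p_k,q_k)^2\leq44\delta$.
\end{prop}

\begin{proof}
Let $\omega=(a,b)$, let $Q$ be its cube, and let $O_k$ be its orbit under
$\varphi_1,\dots,\varphi_k$. For $k\in J(Q)$, the set $O_{k-1}$ is one of the two
halves of $O_k$. Define
\begin{equation*}
\kappa_k(Q)=\log2-H(O_{k-1}\mid O_k)\geq0,
\end{equation*}
with the entropy computed conditionally on the given cube. Put $\kappa_k(Q)=0$
for inactive $k$.

In each cube, divide $J(Q)$ into pairs and at most one singleton. Form $S$ using
one independent fair bit for each part. The bit selects one element of a pair,
or decides whether to include the singleton. Then $S$ is balanced, so
$\omega'=\varphi_S\omega$ lies in $M\times M$. Since $(\omega,S)$ and
$(\omega',S)$ determine each other,
\begin{equation*}
H(S\mid Q)-H(S\mid\omega')=H(\omega')-H(\omega)\leq2\delta.
\end{equation*}

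Reveal the bits in decreasing order of the largest elements of their parts.
Consider a part with largest element $k$. The earlier bits and $\omega'$
determine $O_k$, and together with $O_{k-1}$ they determine the present bit. Its
conditional entropy is thus at most $\log2-\kappa_k(Q)$. Hence
\begin{equation}\label{eqn:Tops}
\E\sum_{k\text{ largest in its part}}\kappa_k(Q)\leq2\delta.
\end{equation}

Write $J(Q)=\{k_1>\dots>k_r\}$. Apply \eqref{eqn:Tops} first with the pairs
$\{k_1,k_2\}$, $\{k_3,k_4\},\dots$. Apply it again with the pairs
$\{k_2,k_3\}$, $\{k_4,k_5\},\dots$, the remaining part being $\{k_1\}$ or
$\{k_1,k_r\}$. This accounts for every active stage except $k_r$ when $r$ is
even. For that stage, the orbit $O_{k_r}$ has two points and $\omega$ is uniform
on $\cE$, so
\begin{equation*}
\kappa_{k_r}(Q)=\PP(\varphi_{k_r}\omega\notin\cE\mid Q)\log2.
\end{equation*}
By Proposition \ref{prop:Flip},
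$\sum_k\E\kappa_k(Q)\leq(4+9\log2)\delta\leq11\delta$.

The maps $\varphi_l$ with $l\leq k$ preserve the restrictions of $a$ and $b$ to
$R_k^c$. Those with $l<k$ preserve $(v_k,w_k)$, while $\varphi_k$ exchanges
$v_k$ and $w_k$. So $O_k$ determines the two restrictions and the unordered pair
$\{v_k,w_k\}$, and specifying $O_{k-1}$ amounts to ordering this pair. Since
conditioning reduces entropy,
\begin{equation*}
\E\kappa_k(Q)\geq\E\,\KL\Big(p_k\otimes q_k\,\Big\|\,
\frac{p_k\otimes q_k+q_k\otimes p_k}2\Big)
\geq\frac14\E\,h(p_k\otimes q_k,q_k\otimes p_k)^2.
\end{equation*}
Passing to the first marginal can only decrease $h$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Local}]
On $G_k$, the number $\sqrt{f_k}$ lies between $\sqrt{p_k}$ and $\sqrt{q_k}$.
Off $G_k$, we have $q_k\lesssim(\sqrt{p_k}-\sqrt{q_k})^2$. Thus
$h(q_k,f_k)\lesssim h(p_k,q_k)$, and the same bound holds for $h(p_k,f_k)$. By
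Lemma \ref{lem:Flat},
\begin{equation*}
F(p_k)+F(q_k)\lesssim h(p_k,q_k)^2+\Psi(f_k).
\end{equation*}
Now apply Propositions \ref{prop:Encoding} and \ref{prop:Decoding}.
\end{proof}

\section{Young Cosets}\label{sec:Young}

Theorem \ref{thm:Local} holds for every order. We apply it to two different
random orders, both independent of $a$ and $b$. The first locates a Young
coset, and the second compares $A$ and $B$ with it.

\subsection{Marginals}
For $X\subseteq S(n)$, let $P^X$ be the doubly stochastic matrix whose row
$P^X_i$ is the law of $x(i)$ for a uniform $x\in X$. For nonnegative matrices,
write $Y\preceq Y'$ if
\begin{equation*}
Y\leq O(1)\,Y'+\Gamma
\end{equation*}
entrywise, where $\Gamma\geq0$ has total mass $O(\delta)$. All implied constants
are absolute. This relation may be chained a bounded number of times, and is
preserved under left multiplication by doubly stochastic matrices. By
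\eqref{eqn:Domination}, it holds in both directions if
$\sum_ih(Y_i,Y_i')^2\lesssim\delta$.

\begin{prop}\label{prop:Marginals}
With $P=P^B$, we have:
\begin{enumerate}
\item $P^A\preceq P\preceq P^A$;
\item $\sum_iF(P_i)\lesssim\delta$;
\item $PP^{\mathsf T}P\preceq P$.
\end{enumerate}
\end{prop}

\begin{proof}
Given $i$ and $s\in[0,1]$, let $R$ contain $i$ and contain each other position
independently with probability $s$. Put $\varepsilon_i(s)=\E\,\varepsilon(i,R)$.
Ordering the positions by independent uniform times in Theorem \ref{thm:Local}
gives $\sum_i\int_0^1\varepsilon_i(s)\,ds\lesssim\delta$. Fix
$s\in[\frac13,\frac23]$ with $\sum_i\varepsilon_i(s)\lesssim\delta$.

(1) Let $Y_i$ be the law of $\tau_{ba}(a(i))$. By convexity,
$h(Y_i,P_i)^2\leq\varepsilon_i(s)$. Given $a$ and $b$, we have $a(i)\in b(R)$
with probability at least $s$, and then the transport fixes $a(i)$. So
$sP^A\leq Y\preceq P$. The reverse relation follows by symmetry.

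(2) Let $V=b(R)$ and $q=q_{i,R}$, and let $S\subseteq V$ be the flat set of $q$.
For distinct values $v$ and $w$,
\begin{equation*}
\E\big[q(v)\one\{v,w\in V\}\big]=\PP(b(i)=v,\ w\in V)=sP_i(v).
\end{equation*}
By convexity, it follows that
\begin{equation*}
s\,\Phi(P_i)\leq\E\sum_{v,w\in V}\min\{P_i(v),P_i(w)\}
\big(\sqrt{q(v)}-\sqrt{q(w)}\big)^2.
\end{equation*}
Write $\sqrt q=\sqrt{U_S}+y$, where $\|y\|_2^2=F(q)$. The square above is at most
\begin{equation*}
3y(v)^2+3y(w)^2+3\big(\sqrt{U_S(v)}-\sqrt{U_S(w)}\big)^2.
\end{equation*}
Hence $s\,\Phi(P_i)\leq6\,\E[F(q)+P_i(V\setminus S)]$. The transport fixes
$a(i)$ whenever $a(i)\in V$, so
\begin{equation*}
\E P_i^A(V\setminus S)\leq\PP\big(\tau_{ba}(a(i))\notin S\big)
\leq\E\,h(\tau_{ba}p_{i,R},U_S)^2\lesssim\varepsilon_i(s).
\end{equation*}
Using $P\preceq P^A$, we obtain $\sum_i\Phi(P_i)\lesssim\delta$. Now apply Lemma
\ref{lem:Flat}.

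(3) Let $b'$ be an independent copy of $b$, and let $Y_i'$ be the law of
\begin{equation*}
w^*=\tau_{b'a}\tau_{ab}(b(i)).
\end{equation*}
Condition on $R$ and on the three restrictions to $R^c$. The triangle inequality
and convexity give $h(Y_i',P_i)^2\leq4\varepsilon_i(s)$, so $Y'\preceq P$.

Put $v=b(i)$, $j=b'^{-1}(v)$ and $w=a(j)$. By independence, the law of $w$ is
row $i$ of $PP^{\mathsf T}P^A$. If $j=i$ then $w=a(i)$, and if $w=v$ then
$w=b(i)$. In all other cases, $j$ is distinct from $i$, $a^{-1}(v)$ and
$b'^{-1}(w)$. Then, with probability at least $s^2(1-s)\geq\frac1{14}$ over $R$,
\begin{equation*}
a^{-1}(v)\in R,\qquad j\notin R,\qquad b'^{-1}(w)\in R.
\end{equation*}
On this event $\tau_{ab}(v)=v$ and $\tau_{b'a}(v)=w$, so $w^*=w$. Therefore
\begin{equation*}
PP^{\mathsf T}P\preceq PP^{\mathsf T}P^A\leq14Y'+P^A+P\preceq P.\qedhere
\end{equation*}
\end{proof}

\subsection{Blocks}
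Let $C=b_0S_\Pi$ be a Young coset. Write $I(i)$ for the block containing $i$,
and $\Lambda_I=b_0(I)$ for the set of values assigned to a block $I$. A position
$i$ is a \emph{violation} of $x\in S(n)$ if $x(i)\notin\Lambda_{I(i)}$. Let
$\chi(x)$ be the number of violations.

\begin{prop}\label{prop:Blocks}
There is a Young coset $C$ such that
\begin{equation*}
\E\chi(a)+\E\chi(b)\lesssim\delta,\qquad P^C\preceq P^A,\qquad P^C\preceq P^B.
\end{equation*}
\end{prop}

\begin{proof}
Let $S_i$ be the flat set of $P_i$, and let $Y$ be the matrix with rows
$Y_i=U_{S_i}$. By Proposition \ref{prop:Marginals}, $Y\preceq P\preceq Y$. The
matrix $N=PP^{\mathsf T}$ is symmetric and doubly stochastic, and
$NY\preceq NP\preceq P\preceq Y$. Consequently
$\sum_{i,j}N(i,j)Y_j(S_i^c)\lesssim\delta$. Since
\begin{equation*}
\TV(Y_i,Y_j)\leq\frac{|S_i\triangle S_j|}{|S_i\cup S_j|}
\leq Y_j(S_i^c)+Y_i(S_j^c),
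\end{equation*}
the symmetry of $N$ gives
\begin{equation}\label{eqn:Jaccard}
\sum_{i,j}N(i,j)\frac{|S_i\triangle S_j|}{|S_i\cup S_j|}\lesssim\delta.
\end{equation}

We round using Broder's minimum hashing \cite{Bro}. Order the values uniformly
at random, and let the \emph{colour} $\zeta(i)$ be the first element of $S_i$.
Then $\zeta(i)$ has law $Y_i$, and $\PP(\zeta(i)\neq\zeta(j))$ is the fraction
appearing in \eqref{eqn:Jaccard}. For each value $v$, define the probability
vector $Y^v=\sum_jP(j,v)Y_j$. Using $Y\preceq P$ and convexity,
\begin{equation*}
\E\sum_i\TV(Y_i,Y^{\zeta(i)})
\lesssim\delta+\sum_{i,v}P(i,v)\TV(Y_i,Y^v)
\leq\delta+\sum_{i,j}N(i,j)\TV(Y_i,Y_j)\lesssim\delta.
\end{equation*}
We may therefore fix a colouring for which
\begin{equation}\label{eqn:Colouring}
\sum_{i,j}N(i,j)\one\{\zeta(i)\neq\zeta(j)\}
+\sum_i\TV(Y_i,Y^{\zeta(i)})\lesssim\delta.
\end{equation}
Let $\Pi$ be the partition into colour classes.

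We have $N(i,j)=\PP(b'^{-1}b(i)=j)$ for independent uniform $b,b'\in B$. So the
first sum in \eqref{eqn:Colouring} is the expected number of violations of $b$
with respect to $b'S_\Pi$. Fix a value $b_0$ of $b'$ such that
$\E\chi(b)\lesssim\delta$ for $C=b_0S_\Pi$. Then $\E\chi(a)\lesssim\delta$ as
well, because $P^A\preceq P$.

Let a bar denote the operation of averaging rows within each block. For
$i\in I$, the entries of $\bar P_i$ are at most $1/|I|$, and
$P^C_i=U_{\Lambda_I}$. Thus $\TV(\bar P_i,P^C_i)=\bar P_i(\Lambda_I^c)$, and
these numbers sum to $\E\chi(b)$. The second sum in \eqref{eqn:Colouring} shows
that $\sum_i\TV(\bar Y_i,Y_i)\lesssim\delta$. Altogether,
\begin{equation*}
P^C\preceq\bar P\preceq\bar Y\preceq Y\preceq P\preceq P^A.\qedhere
\end{equation*}
\end{proof}

\subsection{Conditional laws}
Fix the coset $C$ of Proposition \ref{prop:Blocks}, and put $g=b^{-1}a$. For
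$i\in R$, let $\ell_{i,R}$ be the conditional law of $g_R(i)$ given $b$ and
$a|_{R^c}$. Explicitly, $\ell_{i,R}(j)=(\tau_{ba}p_{i,R})(b(j))$ for $j\in R$.

\begin{prop}\label{prop:Conditional}
There is an order for which
\begin{equation*}
\sum_k\E\,h\big(\ell_{i_k,R_k},U_{I(i_k)\cap R_k}\big)^2\lesssim\delta.
\end{equation*}
\end{prop}

\begin{proof}
We use a random order in which every block is evenly spread. Independently for
each block $I$, of size $m$ say, rank its elements $1,\dots,m$ uniformly at
random, and draw a number $\vartheta$ uniformly from $(0,1)$. Give the element
of rank $k$ the time $(k-\vartheta)/m$. Enumerate all positions by increasing
time. The time of each individual position is uniform on $(0,1)$.

Fix a block $I$ of size $m$, and consider the stage $(i,R)$ belonging to its
element of rank $k$. The set $Z=I\cap R$ has $k$ elements, and $i$ is uniform on
$Z$ given $R$. Each position of $[n]$ belongs to $R$ with probability at most
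$k/m$. Put
\begin{equation*}
\varepsilon_k=\E\,\varepsilon(i,R),\qquad
\chi_I=\E|\{j\in I:b(j)\notin\Lambda_I\}|.
\end{equation*}
Also let $\Gamma_I$ be the mass, in the rows indexed by $I$, of the error matrix
in the relation $P^C\preceq P^A$. We will show that the stages of this block
contribute at most a constant times
\begin{equation}\label{eqn:Budget}
\sum_{k=1}^m\varepsilon_k+\chi_I+\Gamma_I.
\end{equation}
This suffices, since the sum of \eqref{eqn:Budget} over all blocks is
$O(\delta)$ by Theorem \ref{thm:Local} and Proposition \ref{prop:Blocks}.

\emph{The law $\ell_{i,R}$ is nearly uniform on a subset of $Z$.}
Put $\tilde q(j)=q_{i,R}(b(j))$. Let $b'$ be a conditionally independent copy of
$b$ given $R$ and $b|_{R^c}$. Then $\tilde q$ is the conditional law of
$j=b^{-1}b'(i)\in R$. If $j\notin I$, then either $b'(i)\notin\Lambda_I$, or
$j\in R\setminus I$ and $b(j)\in\Lambda_I$. Averaging over $i\in Z$ gives
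\begin{align*}
\E\,\tilde q(I^c)&\leq\frac1k\,\E\Big[|\{j\in Z:b'(j)\notin\Lambda_I\}|
+|\{j\in R\setminus I:b(j)\in\Lambda_I\}|\Big]\\
&\leq\frac{2\chi_I}m.
\end{align*}
Here we used that each of $b$ and $b'$ is uniform on $B$ given $R$, and that $b$
sends as many positions into $\Lambda_I$ from outside $I$ as it sends out of
$\Lambda_I$ from inside $I$.

Let $T_0$ be the preimage under $b$ of the flat set of $q_{i,R}$, and put
$T=(T_0\cap I)\cup\{i\}\subseteq Z$. This set depends only on $(b,i,R)$. We have
\begin{equation*}
\PP(i\notin T_0)\leq\E F(q_{i,R}),\qquad
U_{T_0}(I^c)\leq2\tilde q(I^c)+2F(q_{i,R}).
\end{equation*}
If $i\in T_0$, then $\TV(U_{T_0},U_T)=U_{T_0}(I^c)$. Define
\begin{equation*}
\gamma=\E\big[h(\ell_{i,R},U_T)^2\mid b,i,R\big],\qquad\gamma_k=\E\gamma.
\end{equation*}
The triangle inequality, passing through $\tilde q$ and $U_{T_0}$, yields
\begin{equation}\label{eqn:Gamma}
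\gamma_k\lesssim\varepsilon_k+\chi_I/m.
\end{equation}

\emph{The subset is nearly all of $Z$.}
Put $u_k=\E|Z\setminus T|/k$. Let $L$ be the law of $g_R(i)$ given $(b,i,R)$. By
convexity, $h(L,U_T)^2\leq\gamma$, and in particular $L(T^c)\leq\gamma$.

Suppose first that $2k+1\leq m$, and let $k'\in\{2k,2k+1\}$. Let $R'\supseteq R$
be the set of positions with time at most that of the element of rank $k'$. The
pair $(i,R')$, with the same $i$, has the distribution of the stage of rank
$k'$. Define $Z',T',L',\gamma'$ from $(b,i,R')$. Given this triple,
$Z\setminus\{i\}$ is a uniform $(k-1)$-subset of $Z'\setminus\{i\}$. Since
$i\in T'$,
\begin{equation*}
\E|Z\setminus T'|=\frac{k-1}{k'-1}\,k'u_{k'}\leq k\,u_{k'}.
\end{equation*}
If $g_{R'}(i)\in R$, then $g_R(i)=g_{R'}(i)$. Hence $L'\leq L$ on $R$. For
$X=(Z\cap T')\setminus T$, we deduce from \eqref{eqn:Domination} that
\begin{equation*}
\frac{|X|}{|T'|}=U_{T'}(X)\leq2L'(X)+2\gamma'\leq2\gamma+2\gamma'.
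\end{equation*}
As $|T'|\leq3k$, it follows that $u_k\leq u_{k'}+6(\gamma_k+\gamma_{k'})$.
Averaging over the two choices of $k'$,
\begin{equation}\label{eqn:Recursion}
u_k\leq\tfrac12(u_{2k}+u_{2k+1})+6\gamma_k+3\gamma_{2k}+3\gamma_{2k+1}.
\end{equation}

Suppose next that $2k\geq m$, and let $X=Z\setminus T$. If $g(i)\in R$, then
$g_R(i)=g(i)$. Hence $P^A_i(b(X))\leq L(X)\leq\gamma$. Moreover,
\begin{equation*}
\frac{|X|}m\leq P_i^C(b(X))+\frac1m|\{j\in I:b(j)\notin\Lambda_I\}|.
\end{equation*}
Since $P^C\preceq P^A$ and $i$ is uniform on $I$, we obtain
\begin{equation}\label{eqn:Start}
u_k\lesssim\gamma_k+(\Gamma_I+\chi_I)/m.
\end{equation}

Sum \eqref{eqn:Recursion} and \eqref{eqn:Start} over $k$. Each $u_{k'}$ occurs on
the right with coefficient at most $\frac12$, and can be absorbed on the left.
Thus
\begin{equation*}
\sum_ku_k\lesssim\sum_k\gamma_k+\Gamma_I+\chi_I.
\end{equation*}
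Finally, $\E\,h(\ell_{i,R},U_Z)^2\leq2\gamma_k+4u_k$. In view of
\eqref{eqn:Gamma}, this proves the required bound by \eqref{eqn:Budget}.
\end{proof}

\section{The Brunn-Minkowski inequality}

\subsection{With a stability term}
We first convert Hellinger distance into the two costs appearing in $D$.

\begin{lem}\label{lem:Truncation}
For a probability vector $\ell$ and a nonempty set $Z$, there is a probability
vector $\ell'$ on $Z$ with
\begin{equation*}
\TV(\ell,\ell')+\KL(\ell'\|U_Z)\lesssim h(\ell,U_Z)^2.
\end{equation*}
\end{lem}

\begin{proof}
Write $U=U_Z$. Let $\eta=\sum_j(\ell(j)-2U(j))_+$ and
$\ell'=\min\{\ell,2U\}+\eta U$. By \eqref{eqn:Domination},
$\TV(\ell,\ell')\leq\eta\leq2h(\ell,U)^2$. On $Z$ we have
$(\min\{\ell,2U\}-U)^2\leq6U(\sqrt\ell-\sqrt U)^2$. Therefore
\begin{equation*}
\KL(\ell'\|U)\leq\sum_{j\in Z}\frac{(\ell'(j)-U(j))^2}{U(j)}
\leq12h(\ell,U)^2+2\eta^2,
\end{equation*}
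and $\eta^2\leq\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Take the coset $C$ of Proposition \ref{prop:Blocks} and the order of Proposition
\ref{prop:Conditional}. Write $\ell_k=\ell_{i_k,R_k}$ and $Z_k=I(i_k)\cap R_k$.
We can fix an element $b\in B$ such that
\begin{equation*}
\chi(b)+\sum_k\E\,h(\ell_k,U_{Z_k})^2\lesssim\delta,
\end{equation*}
where the expectation is now over $a$ alone.

There is a $\tilde b\in C$ with $\dd(b,\tilde b)\leq\chi(b)$. Indeed, if $i\in I$
is a violation, then some position outside $I$ carries a value of $\Lambda_I$.
That position is also a violation, and exchanging the two values lowers $\chi$.

Reveal the coordinates $\xi_n,\dots,\xi_1$ of $g=b^{-1}a$ in turn. Given $b$, the
coordinates $\xi_n,\dots,\xi_{k+1}$ carry the same information as $a|_{R_k^c}$,
so the conditional law of $\xi_k$ is $\ell_k$. At stage $k$, couple $\xi_k$
maximally with a variable $\xi_k'\in Z_k$ whose conditional law is the vector
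$\ell_k'$ of Lemma \ref{lem:Truncation}. Let $g'\in S_\Pi$ have coordinates
$\xi'_k$, and let $\nu$ be the law of $\tilde bg'\in C$. By Lemma
\ref{lem:Coordinates}(3),
\begin{equation*}
W(U_A,\nu)\leq\dd(b,\tilde b)+2\sum_k\E\TV(\ell_k,\ell_k')\lesssim\delta.
\end{equation*}
Under $U_{S_\Pi}$, the coordinates are independent and uniform on the sets $Z_k$.
The chain rule and the convexity of relative entropy therefore give
\begin{equation*}
\KL(\nu\|U_C)\leq\sum_k\E\,\KL(\ell_k'\|U_{Z_k})\lesssim\delta.
\end{equation*}
Hence $D(A|C)\lesssim\delta$.

The statements of Theorem \ref{thm:Local} and Proposition \ref{prop:Blocks} are
symmetric in $A$ and $B$. Repeating Proposition \ref{prop:Conditional} and the
above argument with the roles exchanged gives $D(B|C)\lesssim\delta$ for the
same coset $C$.
\end{proof}

\subsection{With a curvature term}
Curvature now follows from concentration of measure inside $C$. The first
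inequality below rests on a transport inequality of the kind established in
\cite{Sam1}, which we prove by Marton's coupling.

\begin{lem}\label{lem:Consequences}
For every nonempty $A$, every Young coset $C$, and all weights with
$\sum\alpha_i^2\leq1$,
\begin{equation*}
W_\alpha(U_A,U_C)^2\leq7D(A|C),\qquad|A\triangle C|\leq3D(A|C)\,|A\cup C|.
\end{equation*}
\end{lem}

\begin{proof}
Let $\nu$ attain the minimum in $D(A|C)$. Two permutations at distance $r$ differ
in at most $2r$ positions. So $\dd_\alpha\leq\sqrt{2\dd}$, and
$W_\alpha(U_A,\nu)\leq\sqrt{2W(U_A,\nu)}$.

Translate $C$ to a Young subgroup, and choose an order with
$\alpha_{i_1}\leq\dots\leq\alpha_{i_n}$. By Lemma \ref{lem:Coordinates}(3),
changing $\xi_k$ costs at most $3\alpha_{i_k}$ in $\dd_\alpha$. Let $\nu_k$ be
the law of $\xi_k$ under $\nu$ given the coordinates already revealed. Couple
each $\nu_k$ maximally with the uniform measure on $Z_k=I(i_k)\cap R_k$. Pinsker's
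inequality, Cauchy-Schwarz and the chain rule give
\begin{equation*}
W_\alpha(\nu,U_C)\leq3\sum_k\alpha_{i_k}\E\TV(\nu_k,U_{Z_k})
\leq3\sqrt{\KL(\nu\|U_C)/2}.
\end{equation*}
Adding the two bounds and applying Cauchy-Schwarz proves the first claim, since
$2+\frac92\leq7$.

Both $U_A(A\setminus C)$ and $\nu(C\setminus A)$ are at most $W(U_A,\nu)$. By
\eqref{eqn:Domination},
\begin{equation*}
U_C(C\setminus A)\leq2\nu(C\setminus A)+2\KL(\nu\|U_C)\leq2D(A|C).
\end{equation*}
The second claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Main}]
Part (1) follows from Theorem \ref{thm:Main}, Lemma \ref{lem:Consequences} and
the triangle inequality. For part (2), take $\alpha_i=n^{-1/2}$, so that
$\dd\leq\sqrt n\,\dd_\alpha$. The inequality in part (3) is the second claim of
Lemma \ref{lem:Consequences}, and it shows that $\delta=0$ forces $A=B=C$.
Conversely, if $A=B$ is a Young coset, then $M=A$ by convexity.
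\end{proof}

\subsection{Optimality}\label{sec:Optimal}
The linear dependence on $\delta$ is optimal for both large and small deficits.
Let $n=2N$, let $A=\{e\}$, and let $B$ consist of a product of $N$ disjoint
transpositions. Then $M$ lies in the hypercube generated by these
transpositions, so $\delta\leq N\log2$. On the other hand, Lemma
\ref{lem:Consequences} with equal weights gives $D(A|C)+D(B|C)\geq n/14$ for
every $C$. This example also shows that the order $1/n$ in Corollary
\ref{cor:Main}(2) is best possible. At the other extreme, let
$A=B=S(n)\setminus\{e\}$ with $n\geq3$. Then $\delta\lesssim1/n!$, while
$D(A|C)\geq1/(3\,n!)$ for every $C$, again by Lemma \ref{lem:Consequences}.

The transport term in $D$ is needed. Let $A=\{e\}$ and let $B$ be the sphere of
radius two about $e$. Then $M$ is the set of transpositions, and
$\delta\to\frac12\log2$ as $n\to\infty$. Since $|B|/|A|\to\infty$, no set $C$ can
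have both $|A\cap C|/|A\cup C|$ and $|B\cap C|/|B\cup C|$ bounded away from zero.

The entropy term is needed too. In the hypercube above, which is a Young
subgroup, let $A$ consist of the points within distance $N/2-\sqrt N$ of $e$, and
let $B$ consist of those at distance at least $N/2+\sqrt N$. For large $N$, each
set occupies a constant fraction of the hypercube, so $\delta$ is bounded. But
$W(U_A,U_B)\geq2\sqrt N$, so no measure lies within bounded transport distance
of both.

\begin{remark}
The example requiring the transport term involves sets of very different sizes.
We do not know whether, for $|A|=|B|$, there is always a Young coset with
$|A\cap C|\geq e^{-O(\delta)}|A\cup C|$. Corollary \ref{cor:Main}(3) gives this
when $\delta$ is below an absolute constant.
\end{remark}

\end{document}
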